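\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Supertraces on the Superalgebra of Observables of
Rational Calogero Model as Limits of Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short self-contained proof is given of Konstein's theorem: for all
coupling constants, the superalgebra $H_{W(\R)}(\nu)$ has as many
independent supertraces as the Coxeter group $W(\R)$ has conjugacy
classes without eigenvalue $-1$. Every supertrace is obtained explicitly,
as a limit of a linear combination of characters of standard modules.
\end{abstract}

\section{The superalgebra of observables.}

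Let $\R\subset\mathbb{R}^N$ be a root system, that is, a finite set of
nonzero vectors which is stable under the reflections
\[
R_r(v)=v-2\frac{(v,r)}{(r,r)}\,r,\qquad r\in\R,
\]
and let $W=W(\R)$ be the finite group they generate. We extend the action
of $W$ and the inner product (bilinearly) to $V=\C^N$. Fix complex numbers
$\nu_r$ depending only on the conjugacy class of $R_r$.

The algebra $H=H_{W(\R)}(\nu)$ is generated by $\C[W]$ and by elements
$x(v)$, $y(v)$, linear in $v\in V$, with the relations
\begin{gather}
g\,x(v)=x(gv)\,g,\qquad g\,y(v)=y(gv)\,g\qquad(g\in W),\notag\\
[x(u),x(v)]=[y(u),y(v)]=0,\notag\\
[y(u),x(v)]=(u,v)+\sum_{r\in\R}\nu_r\frac{(u,r)(v,r)}{(r,r)}\,R_r.
\label{rel}
\end{gather}
The parity $\pi$ equals $1$ on $x(v)$, $y(v)$ and $0$ on $W$.
In \cite{K} the elements $x(v)$ and $y(v)$ are written $v^1$ and $v^0$.

Take dual bases $e_j$, $e_j^*$ of $V$ and put $x_j=x(e_j)$,
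$y_j=y(e_j^*)$. The element $z=\frac12(N+\sum_r\nu_rR_r)$ is central in
$\C[W]$, and the Hamiltonian
\begin{equation}\label{ham}
h=\sum_j x_jy_j+z=\sum_j y_jx_j-z
\end{equation}
does not depend on the bases. It satisfies
\[
[h,g]=0,\qquad [h,x(v)]=x(v),\qquad [h,y(v)]=-y(v).
\]
(In the last two commutators the contribution of $z$ cancels that of the
reflections in (\ref{rel}).) Hence $H=\bigoplus_{k\in\mathbb{Z}}H_k$,
where $H_k=\{f:[h,f]=kf\}$ has parity $k\bmod 2$.

For each $g\in W$ we fix a basis with $ge_j=\lambda_je_j$, so that
\[
gx_j=\lambda_jx_jg,\qquad gy_j=\lambda_j^{-1}y_jg.
\]
A \emph{monomial of length $\ell$} is an expression $fg$, where $f$ is a
word of $\ell$ letters taken from the $x_j$, $y_j$ attached to $g$.
Let $F_d$ be the span of the monomials of length at most $d$, with
$F_d=0$ for $d<0$. Then $H=\bigcup_dF_d$, and reordering the letters of
a monomial of length $\ell$ changes it by an element of $F_{\ell-2}$.

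\section{Supertraces on $H_{W(\R)}(\nu)$.}

A \emph{supertrace} is a linear function $\str:H\to\C$ with
$\str(uf)=(-1)^{\pi(u)\pi(f)}\str(fu)$ for all $u$, $f$ of definite
parity. For $g\in W$ put
\[
\E(g)=\ker(1+g)\subset V,\qquad E(g)=\dim\E(g),
\]
and let $W_0$ be the set of all $g$ with $E(g)=0$. A function is called
\emph{central} if it is constant on conjugacy classes.

\begin{theorem}\label{main}
For every $\nu$, restriction to $W_0$ is an isomorphism from the space of
supertraces on $H_{W(\R)}(\nu)$ onto the space of central functions on
$W_0$. In particular, the number of independent supertraces is the number
$Q_\R$ of conjugacy classes of $W(\R)$ without eigenvalue $-1$.
\end{theorem}

This theorem is due to Konstein and Vasiliev \cite{KV} in type $A$ and to
Konstein \cite{K} in general. Konstein and Tyutin extended it to traces
\cite{KT1} and to symplectic reflection algebras \cite{KT2}. These proofs
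treat the supertrace identity as an overdetermined linear system, and most
of the work goes into checking its consistency, first on $\C[W]$ and then
on the whole algebra. There is also a homological approach. Etingof and
Ginzburg computed the Hochschild cohomology for generic parameters
\cite[Theorem 1.8(i)]{EG}, and special parameters can be approached by
semicontinuity, as in \cite[Proposition 1]{BEG}.

The proof below needs no consistency check, no homological algebra and no
variation of $\nu$. It starts from traces of operators, which are cyclic
automatically, and removes a regulator $e^{-th}$. One lemma shows both
that the limit $t\to0$ exists and that there are no other supertraces.
The only outside facts used are that irreducible characters span the
central functions on $W$, and Molien's identity
$\sum_nq^n\tr(g|S^nV)=\det(1-qg)^{-1}$.

Several ingredients are borrowed. The ordering of monomials and the two
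ways of reducing them used in Lemma~\ref{lead} come from
\cite{KV,KT1,KT2}. Lemma~\ref{refl} is a part of \cite[Lemma 3]{K}, and
Lemma~\ref{module} is the usual construction of standard modules
\cite{D,EG,EM}; both are proved here. Graded traces of modules, the
$D$-module they satisfy and their rationality are studied in
\cite{KMP,ES}. Differential equations for generating functions of
supertraces were used for dihedral groups in \cite{KT3}. Cancellation of
poles in sums of traces over Verma modules occurs in \cite{GO} in the
setting of gauge theories. What appears to be new is the choice of the
combination in Theorem~\ref{exist}, together with the use of
Lemma~\ref{lead} to control its poles.

\section{The leading coefficient of a graded supertrace.}

\begin{lemma}\label{refl}
For $g\in W$ and $r\in\R$ one has $E(R_rg)\ge E(g)-1$. Equality holds if
$r$ is not orthogonal to $\E(g)$.
\end{lemma}

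\begin{proof}
Clearly $\E(g)\cap r^\perp\subset\E(R_rg)$, which gives the inequality.
If $v\in\E(R_rg)$, then $(1+g)v=v-R_rv$ is a multiple of $r$. The image of
$1+g$ is orthogonal to $\E(g)$. So if $r$ is not orthogonal to $\E(g)$,
this multiple is zero, and $v\in\E(g)\cap r^\perp$.
\end{proof}

Let $\C((t))$ be the field of formal Laurent series, and put $q=e^{-t}$.
A \emph{graded supertrace} is a linear map $T:H\to\C((t))$ such that, for
all $f\in H$,
\begin{align}
T(uf)&=(-q)^k\,T(fu)\qquad\text{for }u\in H_k,\label{A}\\
\frac{d}{dt}T(f)&=-T(fh).\label{B}
\end{align}
Taking $f=1$ in (\ref{A}) shows that $T(H_k)=0$ for $k\ne0$.
If $u\in H_{\pm1}$ and $gu=\lambda ug$, then (\ref{A}) gives
$T(ufg)=-\lambda q^{\pm1}T(fug)$, that is,
\begin{equation}\label{step}
(1+\lambda q^{\pm1})\,T(fug)=T([f,u]g).
\end{equation}

\begin{lemma}\label{lead}
Let $T$ be a graded supertrace with $T(F_d)\subset t^{-m}\C[[t]]$, where
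$m=0$ or $m=1$. Let $L(f)$ be the coefficient of $t^{-m}$ in $T(f)$.
If $L(g)=0$ for all $g\in W$ with $E(g)=m$, then $L(F_d)=0$.
\end{lemma}

\begin{proof}
Suppose not. Among the monomials with $L(fg)\neq0$ choose one of least
length $\ell\le d$ and, for this length, with least $E(g)$. Then $L$
vanishes on $F_{\ell-1}$, so reordering the letters of $f$ does not change
$L(fg)$.

Every letter of $f$ anticommutes with $g$. Indeed, move any letter $u$ to
the right end, obtaining $f'ug$, and let $gu=\lambda ug$. By (\ref{step}),
$(1+\lambda)L(f'ug)=L([f',u]g)=0$, so $\lambda=-1$.

Next, (\ref{B}), (\ref{ham}) and (\ref{step}) give
\[
-\frac{d}{dt}T(fg)=T(fhg)
=\sum_j\frac{T([fy_j,x_j]\,g)}{1+\lambda_je^{-t}}-T(fzg).
\]
On the right, $T$ is evaluated only on elements of $F_\ell$. Since
$1-e^{-t}=t+O(t^2)$, comparison of the coefficients of $t^{-m-1}$ yields
\begin{equation}\label{ind}
m\,L(fg)=\sum_{j:\ \lambda_j=-1}L([fy_j,x_j]\,g).
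\end{equation}
Let $\lambda_j=-1$, and expand $[fy_j,x_j]$ by the Leibniz rule and
(\ref{rel}). A reflection $R_r$ occurs only if $(e_j,r)\ne0$, and then
$E(R_rg)<E(g)$ by Lemma~\ref{refl}. Moving $R_r$ to the right turns such a
term of $[fy_j,x_j]g$ into a combination of monomials of length $\ell$
ending in $R_rg$, so $L$ kills it. The remaining terms come from
$(e_i^*,e_j)=\delta_{ij}$. Up to reordering, they are $1+k_j$ copies of
$fg$, where $k_j$ is the number of letters $y_j$ in $f$. Thus (\ref{ind})
becomes
\[
m=E(g)+\sum_{j:\ \lambda_j=-1}k_j .
\]
Suppose $\ell>0$. As $T(fg)\neq0$, we have $fg\in H_0$, so $f$ contains
some letter $y_j$. We have seen that $\lambda_j=-1$ for this letter. Hence
$E(g)\ge1$ and $k_j\ge1$, contrary to $m\le1$. Therefore $f=1$ and
$E(g)=m$, contrary to the hypothesis.
\end{proof}

\begin{corollary}\label{uniq}
A supertrace which vanishes on $W_0$ is zero.
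\end{corollary}

\begin{proof}
Put $T(f)=\str(fe^{-th})=\sum_{n\ge0}\frac{(-t)^n}{n!}\str(fh^n)$.
Condition (\ref{B}) is clear. A supertrace vanishes on $H_k=[h,H_k]$ for
$k\ne0$, so (\ref{A}) needs checking only for $f\in H_{-k}$. In that case
it follows from $\str(ufh^n)=(-1)^k\str(fh^nu)$ and $hu=u(h+k)$.
Now apply Lemma~\ref{lead} with $m=0$ and arbitrary $d$; here $L=\str$.
\end{proof}

\section{Characters of standard modules and the number of supertraces.}

Let $\tau$ be an irreducible representation of $W$ with character
$\chi_\tau$, and let $z_\tau$ be the scalar by which $z$ acts on it. Put
$M=\bigoplus_{n\ge0}M_n$, where $M_n=S^nV\otimes\tau$. Let $W$ act
diagonally, let $x(v)$ act as multiplication by $v$, and set
\[
y(u)(p\otimes w)=\partial_up\otimes w
+\frac12\sum_{r\in\R}\nu_r\,(u,r)\,\frac{p-R_rp}{r}\otimes R_rw ,
\]
where $\partial_u$ is the derivation of $SV$ with $\partial_uv=(u,v)$.

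\begin{lemma}\label{module}
These operators make $M$ an $H$-module, and $h$ acts on $M_n$ as
$n+z_\tau$.
\end{lemma}

\begin{proof}
All relations except $[y(u),y(u')]=0$ follow by direct substitution.
They imply
\[
[y(u),[y(u'),x(v)]]
=2\sum_{r\in\R}\nu_r\frac{(u,r)(u',r)(v,r)}{(r,r)^2}\,y(r)R_r ,
\]
which is symmetric in $u$, $u'$. By the Jacobi identity, $[y(u),y(u')]$
commutes with every $x(v)$. It also kills $M_0$, so it is zero.
Finally, $h=z_\tau$ on $M_0$ by (\ref{ham}), and $[h,x(v)]=x(v)$.
\end{proof}

For $f\in H$ let $\tr_n(f)$ be the trace of the block $M_n\to M_n$ of $f$.
Regard $q$ for the moment as an independent variable, and put
\[
Z_\tau(f)=\sum_{n\ge0}(-q)^n\tr_n(f)\in\C[[q]].
\]
An element $u\in H_k$ maps $M_n$ to $M_{n+k}$ (we set $M_n=0$ for $n<0$),
so $\tr_{n+k}(uf)=\tr_n(fu)$ for all integers $n$. Hence $Z_\tau$
satisfies (\ref{A}), and therefore (\ref{step}). Molien's identity gives
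$Z_\tau(g)=\chi_\tau(g)/\det(1+qg)$. By (\ref{step}) and induction on the
length of a monomial, every $Z_\tau(f)$ is a rational function of $q$ with
poles only on the unit circle. So we may substitute $q=e^{-t}$ and expand
at $t=0$:
\[
T_\tau(f)=e^{-tz_\tau}\,Z_\tau(f)\big|_{q=e^{-t}}\in\C((t)).
\]
Since $\tr_n(fh)=(n+z_\tau)\tr_n(f)$, the map $T_\tau$ also satisfies
(\ref{B}). It is thus a graded supertrace.

\begin{theorem}\label{exist}
Let $\phi=\sum_\tau c_\tau\chi_\tau$ be a central function on $W$ which
vanishes outside $W_0$, and let $T=\sum_\tau c_\tau T_\tau$. Then $T(f)$
has no pole at $t=0$ for any $f\in H$, and
\begin{equation}\label{formula}
\str_\phi(f):=T(f)\big|_{t=0}
=\lim_{t\to+0}\sum_\tau c_\tau\sum_{n\ge0}(-1)^ne^{-t(n+z_\tau)}\tr_n(f)
\end{equation}
is a supertrace. For $g\in W_0$ one has $\str_\phi(g)=\phi(g)/\det(1+g)$.
\end{theorem}

\begin{proof}
Extend $\phi$ linearly to $\C[W]$. For $g\in W$ we have
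\begin{equation}\label{key}
T(g)=\frac{\phi(e^{-tz}g)}{\det(1+e^{-t}g)} .
\end{equation}
The denominator has a zero of order exactly $E(g)$ at $t=0$. By
Lemma~\ref{refl}, $z^kg$ is a combination of group elements $g'$ with
$E(g')\ge E(g)-k$. Hence $\phi(z^kg)=0$ for $k<E(g)$, and the numerator
has a zero of order at least $E(g)$. So $T$ has no poles on $F_0$.

Suppose $T$ has no poles on $F_{d-1}$. The factor $1+\lambda q^{\pm1}$ has
at most a simple zero at $t=0$, so (\ref{step}) gives
$T(F_d)\subset t^{-1}\C[[t]]$. The residue vanishes on $W$, and by
Lemma~\ref{lead} with $m=1$ it vanishes on $F_d$. By induction, $T$ has no
poles on $H$.

At $t=0$, condition (\ref{A}) reads $\str_\phi(uf)=(-1)^k\str_\phi(fu)$.
For $f\in H_{-k}$ this is the supertrace identity, and for $f\in H_l$ with
$l\ne-k$ both sides are zero. The series in (\ref{formula}) converge for
$t>0$ because $Z_\tau(f)$ has no poles in $|q|<1$. The values on $W_0$ are
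read off from (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The restriction of a supertrace to $W_0$ is central, and the restriction
map is injective by Corollary~\ref{uniq}. It is surjective by
Theorem~\ref{exist}, because $\det(1+g)$ is a central function without
zeros on $W_0$.
\end{proof}

\section{Ground Level Conditions.}

The two steps of the proof in \cite{K} (Theorems 1 and 5 there) now follow
from Theorem~\ref{main}. They concern central functions $\psi$ on $W$
which satisfy the Ground Level Conditions
\begin{equation}\label{GLC}
\psi([y(u),x(v)]\,g)=0\qquad\text{for all }g\in W,\quad u,v\in\E(g).
\end{equation}

\begin{corollary}
Every central solution of (\ref{GLC}) extends uniquely to a supertrace on
$H$, and there are $Q_\R$ independent solutions.
\end{corollary}

\begin{proof}
Every supertrace satisfies (\ref{GLC}), since
$\str(x(v)y(u)g)=-\str(y(u)g\,x(v))=\str(y(u)x(v)g)$.
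If $E(g)>0$, take for $u=v$ a real unit vector in $\E(g)$. By
Lemma~\ref{refl}, (\ref{GLC}) then expresses $\psi(g)$ through the values
of $\psi$ at elements with smaller $E$. So a solution is determined by its
values on $W_0$, and it agrees on $W$ with the unique supertrace having
these values.
\end{proof}

Formula (\ref{key}) solves (\ref{GLC}) in closed form:
\[
\str_\phi(g)=\frac{\phi\big((-z)^{E(g)}g\big)}
{E(g)!\ \prod_{j:\,\lambda_j\ne-1}(1+\lambda_j)}\qquad(g\in W).
\]
For example, let $\R=\{\pm1\}\subset\mathbb{R}$ and $W=\{1,K\}$, so that
$[y,x]=1+2\nu K$ and $z=\frac12+\nu K$. For $\phi(1)=2$, $\phi(K)=0$ we get
\[
T(1)=\frac{\cosh\nu t}{\cosh(t/2)},\qquad
T(K)=-\frac{\sinh\nu t}{\sinh(t/2)} .
\]
Thus $\str_\phi(1)=1$ and $\str_\phi(K)=-2\nu$, as (\ref{GLC}) requires.

\end{document}
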